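# Exact spectral functions of doped magnets at any drive strength in Rydberg tweezer arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rydberg tweezer arrays can measure the single-hole spectral function of a doped magnet by modulating a local light shift. That probe is linear only for weak signals, and it changes the tunneling around the site it measures. Here we propose a protocol with neither limitation. The dopant is stored in an immobile Rydberg level, the marker, and a global microwave converts it into a hole. In the strongly interacting $tJ$ model, these two levels form a qubit that controls the entire many-body evolution. For any pulse strength, lattice and spin background, the injection probability is then exactly the spectral function convolved with the line shape of one isolated atom. A chirped pulse realizes the finite-bias tunneling formula with unit efficiency and heralds energy-selected polarons. Pulse shaping approximates every line shape available to any one-hole probe of the same duration, and two pulses give the two-hole Green's function. The effect of residual spin interactions is bounded independently of the array size. All results are analytical.

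## I. Introduction

Photoemission and scanning tunneling microscopy (STM) identify the quasiparticles of a solid through its single-particle spectral function. Quantum simulators can also photograph the state behind a spectral line. This is valuable in frustrated magnets, where kinetic energy alone binds holes to magnons [2,3]. Rydberg arrays realize the relevant $tJ$ models [4,5], and the bound states have been imaged [6].

Atomic analogues of STM and photoemission usually rely on weak coupling to an auxiliary site or level [7–9], or on weak modulation [10]. Martin *et al.* [1] introduced hole-injection spectroscopy in Rydberg arrays, using a microwave sideband generated by a modulated light shift. They measured local densities of states and a hole–magnon binding energy. Their signal equals the spectral function to leading order in the drive. At a finite modulation depth $\kappa$, the probe also multiplies the tunneling to the addressed site by $J_0(\kappa)$, causes Stark shifts and can inject a second hole. These effects can be modeled, or reduced at the expense of signal.

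Ramsey interferometry avoids linear response [11–13], but treats its pulses as sudden. General energy filters are available when a qubit controls the Hamiltonian [14–16]. Phase estimation and energy filtering have recently been demonstrated in a Rydberg simulator of an Ising-type model [17], and qubit-controlled transport in a superconducting circuit [18].

Here we show that a doped magnet can supply its own control qubit. We use the model of Ref. [1], with $\hbar=1$:

$$
H_t=\sum_{i<j}\sum_{\sigma=\uparrow,\downarrow}t^\sigma_{ij}\big(|h\sigma\rangle\langle\sigma h|_{ij}+\text{h.c.}\big),\qquad t^\sigma_{ij}=t_\sigma\frac{a^3}{r_{ij}^3}. \tag{1}
$$

The hole $|h\rangle$ is an $S$ level and the two spin states are $P$ levels. For a state $|0\rangle$ without holes, the spectral function is

$$
A(E)=\langle0|\hat h\,\delta(E-H_t)\,\hat h^\dagger|0\rangle,\qquad \hat h^\dagger=\sum_j\alpha_j|h\rangle\langle\downarrow|_j . \tag{2}
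$$

Our main result is a protocol whose probability of producing a hole at probe energy $\omega$ is

$$
\boxed{P(\omega)=\int dE\,A(E)\,p(E-\omega).} \tag{3}
$$

Here $p$ is the excitation probability of a single isolated atom under the same pulse. Equation (3) has no expansion parameter. It holds for every pulse shape, strength and duration.

We first describe the protocol and illustrate it on two atoms. We then characterize the attainable line shapes and apply them to frustrated magnets and to STM. Finally, we include residual spin interactions. Derivations are given in the Supplemental Materials (SM).

## II. Marker-assisted hole injection

The marker $|m\rangle$ is a third $P$ level, for example $60P_{1/2}$ in the level scheme of Ref. [1]. Its transition to $|h\rangle$ must be spectrally separate from those of the spins. For a fully polarized background, $|{\uparrow}\rangle$ itself can serve as the marker. Parity forbids resonant dipolar exchange between $P$ levels, so an array of spins and markers is frozen. The protocol has three steps.

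1. **Mark.** Prepare $\hat m^\dagger|0\rangle$, where $\hat m^\dagger=\sum_j\alpha_j|m\rangle\langle\downarrow|_j$.
2. **Drive.** Turn off all addressing light. Apply a global microwave on $m\leftrightarrow h$, with complex Rabi frequency $\Omega(\tau)$, for a time $T$.
3. **Image.** Record whether a hole is present and, if desired, the configuration of the array.

For STM, the first step transfers one atom from $\downarrow$ to $m$, in the way that a local magnon is prepared in Refs. [1,6]. For photoemission, it is a small global rotation followed by the phase imprint $\alpha_j\propto e^{i\mathbf k\cdot\mathbf r_j}$. One then keeps the shots with one dopant, meaning one marker or one hole. These make up at least a fraction $1/e$ of all shots, at any array size (SM).

A one-dopant state is specified by a configuration (the dopant's position and the other spins) and by the dopant's level. Tunneling changes only the configuration, and acts only when the level is $h$. The microwave changes only the level, and acts identically on all configurations. The Hamiltonian is therefore

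$$
H(\tau)=(H_1-\omega)\otimes|h\rangle\langle h|+\mathbb 1\otimes\tfrac12\big[\Omega(\tau)|h\rangle\langle m|+\text{h.c.}\big], \tag{4}
$$

where $H_1$ is $H_t$ restricted to one hole. Each many-body eigenstate of $H_1$ behaves as a separate two-level atom. Let $u(E)$ and $v(E)$ be the values at time $T$ of the solution of

$$
i\dot u=Eu+\tfrac12\Omega v,\qquad i\dot v=\tfrac12\Omega^*u,\qquad u(0)=0,\quad v(0)=1. \tag{5}
$$

Writing $\hat m^\dagger|0\rangle=|\phi\rangle|m\rangle$, the final state is

$$
u(H_1-\omega)|\phi\rangle|h\rangle+v(H_1-\omega)|\phi\rangle|m\rangle. \tag{6}
$$

Since $|\phi\rangle|h\rangle=\hat h^\dagger|0\rangle$, Eq. (3) follows with $p=|u|^2$. For a weak constant drive, $p(E)\to2\pi|\Omega/2|^2T\delta(E)$, which recovers the golden-rule formula of Ref. [1].

Three consequences hold at any drive strength:

- The operator $H_1$ is the unperturbed Hamiltonian. No tunneling amplitude is renormalized, and no second hole can appear.
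- Snapshots containing a hole sample the state $u(H_1-\omega)\hat h^\dagger|0\rangle$. The images are filtered in energy by the same function as the spectrum.
- The protocol can be reversed. Any one-hole state $\rho$ is converted to a marker state with probability $\mathrm{Tr}[\rho\,p(H_1-\omega)]$. This measures the energy distribution of, for instance, an adiabatically prepared polaron.

## III. Two-atom example

Take two atoms with tunneling $t$, prepared in $|m{\downarrow}\rangle$. The one-hole states $(|h{\downarrow}\rangle\pm|{\downarrow}h\rangle)/\sqrt2$ have energies $\pm t$, and

$$
P(\omega)=\tfrac12p(t-\omega)+\tfrac12p(-t-\omega). \tag{7}
$$

For a square pulse, $p(E)=\Omega^2(\Omega^2+E^2)^{-1}\sin^2(\tfrac T2\sqrt{\Omega^2+E^2})$. Equation (7) holds even when $\Omega\gg t$. The global character of the microwave is essential: a hole that has moved can return to the marker level on the second atom, and this is what separates the two eigenstates.

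With a $\pi$ pulse, the height of a resolved line is its spectral weight $Z$. Relative accuracy $\epsilon$ then takes $(1-Z)/(Z\epsilon^2)$ shots.

A local drive of strength $\tilde\Omega$ instead gives $P\simeq\sin^2(\sqrt Z\,\tilde\Omega T)$ on such a line. Reading this with the golden rule causes a relative bias of about $P/3$. The same accuracy then requires $P\lesssim3\epsilon$ and at least about $1/(3\epsilon^3)$ shots. The marker gains a factor of order $Z/\epsilon$. Its yield cannot exceed $Z$, however, so a local drive can give more counts on lines with $Z\lesssim\epsilon$.

## IV. Shaping the energy window

Equation (3) reduces the design of a many-body probe to the design of a single-atom pulse. Consider the chirped pulse of Demkov and Kunike [19], also used for slice selection in magnetic resonance [20]. Choose its amplitude and instantaneous frequency as

$$
|\Omega(\tau)|=\Omega_0\,\mathrm{sech}\frac{\pi\tau}{\beta},\qquad
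\omega+b\tanh\frac{\pi\tau}{\beta},\qquad
\Omega_0^2=b^2+\frac{\arccos^2(e^{-\beta b})}{\beta^2}, \tag{8}
$$

with $b,\beta>0$. With this value of $\Omega_0$, the signal is exactly

$$
P=\int dE\,A(E)\,\big[f(E-\mu_+)-f(E-\mu_-)\big], \tag{9}
$$

where $f(x)=1/(1+e^{\beta x})$ and $\mu_\pm=\omega\pm b$.

This is the STM current at finite bias and temperature [21], with a prefactor of one. The chirp sets the bias and the pulse length sets the temperature. Truncating the pulse to a duration $T$ changes $P$ by at most $(2\Omega_0\beta/\pi)e^{-\pi T/2\beta}$. Equation (3) remains exact for the truncated pulse with its own line shape.

More generally, call $p$ *admissible* for the time $T$ if $0\le p\le1$ on the real axis and $p$ extends to an entire function with $|p(z)|\le e^{T|\mathrm{Im}\,z|}$. The spectrum of $H_1$ lies in $[-W,W]$, where

$$
W=\max_i\sum_{j\ne i}\max_\sigma|t^\sigma_{ij}|
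$$

stays bounded as a planar array grows. In the SM we prove two statements.

**(i)** Consider any probe of duration $T$ that never contains more than one hole. It may use arbitrary ancillas and local controls. If one of its outcomes has probability $\int A\,p$ for every Hamiltonian, then $p$ is admissible.

**(ii)** Every admissible $p$ is reproduced on $[-W,W]$, to within $(WT/n)^2/12$, by the marker protocol with $n+1$ short pulses spaced by $T/n$.

No such probe therefore offers a line shape that the marker cannot approximate in the same time. In particular, Bernstein's inequality [22] limits any admissible slope to $|p'|\le T/2$. Two $\pi/2$ pulses attain this limit.

## V. Spectroscopy of a frustrated $tJ$ model

Consider a triangle with $t_\uparrow=t_\downarrow=t>0$, prepared in $|{\uparrow\downarrow}m\rangle$. Equation (3) gives

$$
P(\omega)=\tfrac16p(-2t-\omega)+\tfrac13p(-t-\omega)+\tfrac13p(t-\omega)+\tfrac16p(2t-\omega). \tag{10}
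$$

The line at $-2t$ is the singlet hole–magnon state. For comparison, the sideband probe at the depth $\kappa=5/8$ used in Ref. [1] moves these lines to $\pm1.87t$ and $\pm0.87t$ through tunneling renormalization alone.

On any lattice, Eq. (9) yields results that require no model of the spectrum. Suppose that all levels carrying weight are at least $\Delta$ away from both window edges, and let $Z$ be the weight inside the window. Then

$$
|P-Z|\le2e^{-\beta\Delta}. \tag{11}
$$

The state heralded by a hole has weight at most $e^{-\beta\Delta}/P$ outside the window. Bound states are thus prepared with a yield approaching their full spectral weight and an exponentially small contamination.

Even without a gap, the lowest energy $E_0$ in the probed sector obeys

$$
E_0\le\mu_++\beta^{-1}\ln(1/P-1). \tag{12}
$$

If the right side lies below the lowest one-hole energy without a magnon, the measurement certifies binding. No fit to an assumed line shape is needed.

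The method also reaches hole pairs, which are of interest in frustrated and antiferromagnetic backgrounds [2,23]. Mark $N$ sites, and let $|\Phi\rangle$ be the same state with holes in place of the markers. Apply two short global $\pi/2$ pulses with delay $\tau$ and relative phase $\chi$. The $e^{-iN\chi}$ Fourier component of the hole parity is $(-1/2)^NG_N(\tau)$, where $G_N(\tau)=\langle\Phi|e^{-iH_t\tau}|\Phi\rangle$. For a pair,

$$
\big\langle(-1)^{N_h}\big\rangle=c(\tau)+\tfrac12\mathrm{Re}\big[e^{-2i\chi}G_2(\tau)\big], \tag{13}
$$

with $c$ independent of $\chi$. The pair spectral function is the Fourier transform of $G_2$. The contrast factor $1/2$ does not depend on the array size.

## VI. Atomic scanning tunneling spectroscopy

For one marked site in a polarized background, $A$ is the local density of states. Equation (9) gives its integral over the bias window in absolute units.

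The absence of renormalization matters most at van Hove singularities. Let $G(z)$ be the local Green's function. Multiplying the tunneling to that site by $g=J_0(\kappa)$, as a single sideband tip does, replaces it by $\tilde G$ with

$$
\tilde G(z)^{-1}=g^2G(z)^{-1}+(1-g^2)z. \tag{14}
$$

Wherever $G$ diverges at a nonzero energy, $\tilde G$ tends to a real number. For any $0<g^2<1$, the divergence of the density of states is therefore turned into a zero.

For a nearest-neighbor chain at $\kappa=1/2$, the suppression sets in about $0.02t$ from the band edge. This is below the resolution of Ref. [1], but longer probing at the same $\kappa$ would not remove it. The marker signal is a convolution of the true density of states at every resolution.

## VII. Residual spin interactions

Real arrays also have $1/r^6$ interactions $V_{kl}$ that conserve the numbers of holes and markers. Define $J_*=\max_k\sum_l\|V_{kl}\|$. The two dopant levels now have configuration Hamiltonians $H_h$ and $H_m$. The first is the complete one-hole $tJ$ Hamiltonian.

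Normalize $|\phi\rangle$, measure energies from $\langle\phi|H_m|\phi\rangle$, and set $\gamma=\|H_m|\phi\rangle\|$. With $A(E)=\langle\phi|\delta(E-H_h)|\phi\rangle$, every pulse satisfies

$$
\Big|P(\omega)-\int dE\,A(E)\,p(E-\omega)\Big|\le\gamma T+4J_*(W+3J_*)T^2. \tag{15}
$$

The bound does not depend on the drive strength or the array size. Two $\pi/2$ pulses, each of length $\tau_p$, obey a stronger bound at long delays:

$$
\Big|P-\tfrac12-\tfrac12\mathrm{Re}\big[e^{-i\chi}\langle\phi|e^{-iH_h\tau}|\phi\rangle\big]\Big|\le\gamma T+2(W+4J_*)\tau_p. \tag{16}
$$

The quantity $\gamma$ vanishes for a local marker in a spin configuration with Ising-type interactions of any strength. It also vanishes for any exchange if $|\phi\rangle$ is an eigenstate of $H_m$, in analogy with the pinned holes of Ref. [24]. In these cases the error in Eq. (16) does not grow with the delay.

For the parameters of Ref. [1] ($|J_z|\approx0.03|t|$, $|J_\perp|\approx0.002|t|$, $T=4\,\mu$s), the worst-case bound (15) is not small. Rigorous error control there needs the two-pulse sequence with fast pulses, or a larger spacing, since $J_*/W\propto a^{-3}$.

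## VIII. Conclusion

Storing a dopant in an immobile level separates the choice of its position from the choice of its energy. In the model of Ref. [1], this replaces a leading-order spectroscopic formula with an identity valid at any drive strength. It also gives access to every admissible energy filter and to hole pairs.

The proposal has not been tested experimentally. We have used the rotating-wave approximation and have not modeled decay, atomic motion, or preparation and detection errors. Momentum-resolved marking requires a site-dependent phase on the marker level and detection of that level. As in Ref. [1], injection starts from a state without holes. Extending the identity to a finite initial hole density, or to entangled magnets at resolutions finer than their exchange, remains open.

## Supplemental Materials

**Exact solution.** In the frame of the microwave, the four-level array has the Hamiltonian

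$$
H=\sum_{i<j}\sum_{\sigma=\uparrow,\downarrow,m}t^\sigma_{ij}\big(|h\sigma\rangle\langle\sigma h|_{ij}+\text{h.c.}\big)-\omega N_h+\frac12\sum_j\big(\Omega|h\rangle\langle m|_j+\text{h.c.}\big).
$$

It conserves $N_d=N_h+N_m$. A basis for $N_d=1$ is $|j;\mathbf s\rangle|x\rangle$, where $j$ is the dopant site, $\mathbf s$ lists the other spins and $x\in\{m,h\}$.

The $\sigma=m$ exchange needs both a hole and a marker, so it vanishes in this sector. The other exchange terms annihilate states with $x=m$ and act as $H_1$ on those with $x=h$. The microwave annihilates spin states, so it changes $x$ and leaves $j$ and $\mathbf s$ untouched. This proves Eq. (4).

If $H_1|n\rangle=E_n|n\rangle$, the span of $|n\rangle|m\rangle$ and $|n\rangle|h\rangle$ is invariant at all times. The amplitudes in it obey Eq. (5) with $E=E_n-\omega$. Expanding $|\phi\rangle$ in these eigenstates gives Eq. (6) and

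$$
P=\sum_n|\langle n|\phi\rangle|^2\,p(E_n-\omega),
$$

which is Eq. (3). The reversed protocol follows because the two off-diagonal entries of a $2\times2$ unitary have equal modulus. The absolute row sums of $H_1$ are at most $W$, so $\|H_1\|\le W$.

Below we use two standard estimates. A perturbation $\delta H$ changes an evolved state by at most $\int\|\delta H\,\psi(\tau)\|\,d\tau$, with $\psi$ the unperturbed solution. Probabilities in two normalized states differ by at most the norm of their difference.

**Marking.** A $\pi$ rotation $\downarrow\to m$ on site $j$ gives $\hat m^\dagger|0\rangle$ with $\alpha_i=\delta_{ij}$, plus a component with $\uparrow$ on that site. The latter has $N_d=0$ and never produces a hole. Equation (3) thus holds for any hole-free state, including entangled and mixed ones, without postselection.

For extended profiles, rotate each $|{\downarrow}\rangle_j$ into $(|{\downarrow}\rangle+\alpha_j|m\rangle)/\sqrt{1+|\alpha_j|^2}$. The one-dopant part of the result is $\hat m^\dagger\mathcal N|0\rangle$, with

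$$
\mathcal N=\prod_j(1+|\alpha_j|^2)^{-n_{j\downarrow}/2}.
$$

Both $\mathcal N$ and $\sum_j|\alpha_j|^2n_{j\downarrow}$ act on $|0\rangle$ as numbers in two cases. One is a spin configuration with arbitrary complex $\alpha_j$. The other is any state of definite magnetization with constant $|\alpha_j|$, which covers plane waves.

Scale the amplitudes so that the sum equals one. Then $\|\hat m^\dagger|0\rangle\|=1$, and the one-dopant probability is $\mathcal N^2\ge\exp(-\sum_j|\alpha_j|^2n_{j\downarrow})=1/e$. Because $N_d$ is conserved, the selection can be made on the final image.

**Chirped pulse.** For completeness we derive the known transition probability [19]. Use $\beta/\pi$ as the unit of time and measure $E$ from $\omega$. In the frame following the chirp, Eq. (5) has detuning $E-b\tanh\tau$ and real drive $\Omega_0\,\mathrm{sech}\,\tau$. Eliminating $u$ gives

$$
\ddot v+\big[iE+(1-ib)\tanh\tau\big]\dot v+\tfrac14\Omega_0^2\,\mathrm{sech}^2\tau\;v=0.
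$$

With $y=(1+\tanh\tau)/2$, this becomes

$$
y(1-y)v''+\big[c-(1+ib)y\big]v'+\tfrac14\Omega_0^2v=0,\qquad c=\tfrac12[1+i(E+b)].
$$

The solution with $v\to1$ and $u\to0$ as $y\to0$ is ${}_2F_1(a_+,a_-;c;y)$, where $a_\pm=(ib\pm\lambda)/2$ and $\lambda=\sqrt{\Omega_0^2-b^2}$. Since $\mathrm{Re}(c-ib)=1/2$, Gauss's formula applies:

$$
v(\infty)=\frac{\Gamma(c)\Gamma(c-ib)}{\Gamma(c-a_+)\Gamma(c-a_-)}.
$$

For real $\lambda$, the reflection formula for $\Gamma$ gives

$$
|v(\infty)|^2=\frac{\cosh\pi E+\cos\pi\lambda}{\cosh\pi E+\cosh\pi b}.
$$

Equation (8) sets $\cos\pi\lambda=e^{-\pi b}$. Hence

$$
p(E)=\frac{\sinh\pi b}{\cosh\pi E+\cosh\pi b}=\frac1{1+e^{\pi(E-b)}}-\frac1{1+e^{\pi(E+b)}},
$$

which proves Eq. (9). In the original units, the truncation error is at most

$$
\int_{|\tau|>T/2}\tfrac12|\Omega|\,d\tau\le\frac{2\Omega_0\beta}{\pi}e^{-\pi T/2\beta}.
$$

At distance $\Delta$ or more from the edges, the window function is at least $1-2e^{-\beta\Delta}$ inside and at most $e^{-\beta\Delta}$ outside. This gives Eq. (11) and the contamination bound. On the spectrum it never exceeds $f(E_0-\mu_+)$, so $P\le f(E_0-\mu_+)$, which is Eq. (12).

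**Attainable line shapes.** To prove (i), apply the probe to a single site with hole energy $z$. For real $z$ the outcome probability is $p(z)$. After intermediate measurements are deferred using ancillas, the evolution is generated by $K(\tau)+zN_h$, with $K$ Hermitian and $0\le N_h\le1$.

The final state $\psi_z$ is entire in $z$. From $d\|\psi_z\|^2/d\tau=2\,\mathrm{Im}\,z\,\langle\psi_z|N_h|\psi_z\rangle$ we obtain $\|\psi_z\|\le e^{T\max(\mathrm{Im}\,z,0)}$. If $\Pi$ projects on the outcome, $p(z)=\langle\psi_{\bar z}|\Pi|\psi_z\rangle$ is entire and bounded by $e^{T|\mathrm{Im}\,z|}$.

To prove (ii), we combine Levitan's periodization [25] with the Shinnar–Le Roux recursion [26], which also underlies quantum signal processing [16]. Let $\eta=T/n$ and $\mathrm{sinc}\,x=\sin x/x$, and define

$$
q(E)=p(E)\,\mathrm{sinc}^2(E\eta/2),\qquad p_n(E)=\sum_{l\in\mathbb Z}q(E+2\pi l/\eta).
$$

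The function $q$ is bounded, integrable and of exponential type at most $(n+1)\eta$. By the Paley–Wiener theorem [22], its Fourier transform is continuous and vanishes for $|\tau|\ge(n+1)\eta$. The Fourier coefficients of $p_n$ are proportional to this transform at multiples of $\eta$. Thus $p_n$ is a trigonometric polynomial of degree at most $n$ in $\zeta=e^{-iE\eta}$.

The identity $\sum_l\mathrm{sinc}^2(x+\pi l)=1$ shows that $0\le p_n\le1$ and

$$
|p_n(E)-p(E)|\le1-\mathrm{sinc}^2(E\eta/2)\le(E\eta)^2/12.
$$

By the Fejér–Riesz theorem, there are polynomials $u$ and $v$ of degree at most $n$ with $|u|^2=p_n$ and $|v|^2=1-p_n$ on $|\zeta|=1$. Write

$$
F(\zeta)=v|m\rangle+u|h\rangle=\sum_{k=0}^nF_k\zeta^k.
$$

The $\zeta^n$ coefficient of $\|F\|^2=1$ gives $\langle F_0|F_n\rangle=0$. Choose $R_n\in SU(2)$ with $R_n^{-1}F_0\propto|m\rangle$ and $R_n^{-1}F_n\propto|h\rangle$. Then $F=R_nD\tilde F$, where $D=|m\rangle\langle m|+\zeta|h\rangle\langle h|$ and $\tilde F$ is a unit-norm polynomial of degree at most $n-1$. Iterating gives

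$$
F=R_nDR_{n-1}\cdots DR_0|m\rangle.
$$

The matrix $D$ is free evolution for a time $\eta$ at $\omega=0$. Each $R_k$ is a resonant pulse times a diagonal phase. These phases can be moved to the end, changing only the phases of the pulses. This proves (ii) for instantaneous pulses. Finite pulses add an error of at most $W$ times their total duration.

**Triangle and renormalized tip.** With one hole and two opposite spins, a circuit of the hole around the triangle exchanges the spins. The six configurations form a ring with energies $2t\cos(2\pi k/6)$. One configuration has weight $1/6$ on each eigenstate, which gives Eq. (10).

Now multiply the two bonds at the injection site by $g$. In the triplet sector, that site couples only to the symmetric combination of the other two, through the matrix

$$
t\begin{pmatrix}0&\sqrt2g\\ \sqrt2g&1\end{pmatrix}.
$$

Its eigenvalues are $t(1\pm\sqrt{1+8g^2})/2$, and the singlet sector has the opposite ones. Taking $g=J_0(5/8)\approx0.905$ gives the values in Sec. V.

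In a polarized background, eliminating all sites but $j$ gives $G^{-1}=z-\Sigma(z)$. The self-energy $\Sigma$ is quadratic in the amplitudes $t_{jk}$, so $\tilde G^{-1}=z-g^2\Sigma$. This is Eq. (14), in which Stark shifts are omitted. For the chain, $G^{-1}=i\sqrt{4t^2-E^2}$ inside the band, so

$$
\tilde A(E)=\frac{g^2\sqrt{4t^2-E^2}}{\pi\big[g^4(4t^2-E^2)+(1-g^2)^2E^2\big]}.
$$

At $g=J_0(1/2)\approx0.938$, the two terms in the denominator are equal at $|E|\approx1.98|t|$.

**Several holes.** Set $\omega=0$. The first pulse puts each dopant in $(|m\rangle-i|h\rangle)/\sqrt2$, and the subsequent free evolution conserves $N_h$. The all-marker component is frozen and has amplitude $2^{-N/2}$. The all-hole component becomes $(-i)^N2^{-N/2}e^{-iH_t\tau}|\Phi\rangle$.

Measuring parity after the second pulse is equivalent to measuring, before it, the product over dopants of

$$
-ie^{-i\chi}|m\rangle\langle h|+\text{h.c.}
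$$

The term proportional to $e^{-iN\chi}$ converts all $N$ holes to markers, so it connects only the two components above. Its coefficient is $(-i)^{2N}2^{-N}G_N(\tau)$. Components containing both holes and markers contribute only to lower harmonics. This proves Eq. (13).

If $t^m_{ij}$ is included in $W$, the exchange Hamiltonian has norm at most $NW$. Pulses of length $\tau_p$ therefore change the parity by at most $4NW\tau_p$.

**Residual interactions.** Write $H_x=S+K_x$ for $x\in\{m,h\}$. Here $S$ contains the interactions between two spins, and $K_x$ contains all terms involving the dopant.

Split operators into blocks according to the initial and final position of the dopant. An operator's norm is at most the largest row or column sum of its block norms. Each $V_{jl}$ contributes one diagonal and one off-diagonal block to column $j$, both of norm at most $\|V_{jl}\|$. Hence

$$
\|K_m\|\le2J_*,\qquad\|K_h\|\le W+2J_*.
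$$

The operator $S$ preserves the dopant's position. Each contribution to a block of $K_x$ acts on two sites, and the terms of $S$ touching those sites have total norm at most $2J_*$. Commuting with $S$ thus multiplies each block bound by at most $4J_*$. Adding the bounds on $[S,K_h]$, $[K_m,S]$ and $[K_m,K_h]$ gives

$$
C\equiv\|[H_m,H_h]\|\le4J_*(W+2J_*)+8J_*^2+4J_*(W+2J_*)=8J_*(W+3J_*).
$$

Let $U_0(\tau)$ be the evolution under Eq. (4) with $H_1$ replaced by $H_h$. It obeys Eq. (3) exactly and omits only the term $H_m\otimes|m\rangle\langle m|$. The operator $H_m\otimes\mathbb 1$ commutes with the drive, so $\|[H_m\otimes\mathbb 1,U_0(\tau)]\|\le C\tau$. The error in the final state is therefore at most

$$
\int_0^T\big\|(H_m\otimes\mathbb 1)\,U_0(\tau)|\phi\rangle|m\rangle\big\|\,d\tau\le\gamma T+\tfrac12CT^2,
$$

which proves Eq. (15).

For two pulses, replace $H_h$ by $H_m$ during each pulse. This costs at most $2\tau_p\|K_h-K_m\|\le2\tau_p(W+4J_*)$. Each pulse then factorizes into an ideal rotation and $e^{-iH_m\tau_p}$, and the last such factor does not affect $N_h$.

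In the first pulse, and in the marker branch during the delay, replace $e^{-iH_ms}|\phi\rangle$ by $|\phi\rangle$. This costs at most $\gamma(\tau_p+\tau)\le\gamma T$. What remains is the ideal two-pulse sequence with $N=1$, which gives Eq. (16).
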